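\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GF}{\operatorname{GF}}

\title{A short proof of the Greaves--Tan criterion\\ for Neumaier graphs from cyclotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Greaves and Tan determined when a certain Cayley graph over a product of two finite fields is a Neumaier graph, by computing the multiplication table of a Schur ring.
We give a short proof of their full theorem, based on counting the solutions of the single equation $h(1+t)=z$ in a finite ring.
The proof needs no Schur rings, no characters, and no identities between cyclotomic numbers.
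We also show that these graphs are never strongly regular when the two fields have different characteristics.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite, simple, undirected graph on $v$ vertices, all of degree $k$.
If any two adjacent vertices have exactly $\lambda$ common neighbours, then $\Gamma$ is $(v,k,\lambda)$-\textbf{edge-regular}.
It is \textbf{strongly regular} if the number of common neighbours of two distinct nonadjacent vertices is constant as well.
For $e\geqslant 1$, a clique is $e$-\textbf{regular} if all other vertices have exactly $e$ neighbours in it.
We call $\Gamma$ a \textbf{Neumaier graph} with \textbf{parameters} $(v,k,\lambda;e,s)$ if it is $(v,k,\lambda)$-edge-regular, is not complete, and contains an $e$-regular clique on $s$ vertices.
The number $e$ is its \textbf{nexus}.

Neumaier~\cite{Neumaier} asked in 1981 whether such a graph has to be strongly regular.
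Greaves and Koolen~\cite{GK} found the first counterexamples, which have nexus $1$, and Evans, Goryainov, and Panasenko~\cite{EGP} found counterexamples whose nexus is a larger power of $2$.
Other values of the nexus were first reached by Greaves and Tan~\cite{GT}, using Cayley graphs $\Gamma_m(\alpha_1,\alpha_2)$ over a product of two finite fields.
Their main theorem \cite[Theorem 3.9]{GT} decides which of these are Neumaier graphs, gives their parameters, and lists the possible numbers of common neighbours of nonadjacent vertices.

The proof in~\cite{GT} rests on the multiplication table of a Schur ring of rank $m+3$ \cite[Lemma 3.7]{GT}.
Much of the work there consists of writing coefficients as sums of cyclotomic numbers and then evaluating those sums, with separate cases for several parities.
We give a proof of the whole theorem (see Theorem~\ref{thm:main}) that avoids this work.
The product of the two fields is a ring, and the edges that join different regular cliques of the construction come from a group $H$ of units of this ring.
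The problem reduces to counting the ways to write an element $z$ as a sum of two elements of $H$, that is, to solving
\[
h(1+t)=z \qquad (h,t\in H).
\]
When $z$ is a zero divisor, the solutions can be counted on sight.
When $z$ is a unit, their number is, by definition, the sum of products of cyclotomic numbers that appears in the theorem.

The ingredients have a history.
Dividing a sum by one of its terms is the classical way to arrive at cyclotomic numbers~\cite{Storer}, and cyclotomy over a product of two fields goes back at least to Whiteman~\cite{Whiteman}.
Abiad et al.~\cite{ACDKZ} built Neumaier graphs from subgroups of the units of $\mathbb Z/pq\mathbb Z$.
The work closest to ours is that of Abiad, Castryck, De Boeck, Khramova, and van Veluw \cite[Theorem 3.1 and Lemma 3.3]{ACDKV}, who use groups of units of more general rings and count common neighbours after scaling by a unit.
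Their graphs all have nexus $1$, so they recover only a special case of the construction in~\cite{GT}.
For arbitrary nexus, we know of no earlier proof other than the original one.

Section~\ref{sec:graphs} defines the graphs, and Section~\ref{sec:proof} contains the proof.
These two sections rely on nothing beyond the fact that the multiplicative group of a finite field is cyclic.
In Section~\ref{sec:further}, which the proof does not use, we draw two further conclusions from the same description of the graphs.

\section{The graphs of Greaves and Tan}
\label{sec:graphs}

\subsection{Cyclotomic numbers}

Throughout, $m\geqslant 2$ and $n_1,n_2\geqslant 1$ are integers for which $q_1=1+mn_1$ and $q_2=1+mn_2$ are prime powers.
For $j\in\{1,2\}$, fix a primitive element $\alpha_j$ of $\GF(q_j)$ and define
\[
\ell_j\colon \GF(q_j)^*\to\mathbb Z/m\mathbb Z,\qquad \alpha_j^r\mapsto r \bmod m.
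\]
This map is a homomorphism that takes each value exactly $n_j$ times.
For $a,b\in\mathbb Z/m\mathbb Z$, the \textbf{cyclotomic number} $c_m(\alpha_j;a,b)$ counts the elements $x\in\GF(q_j)\setminus\{0,-1\}$ with $\ell_j(x)=a$ and $\ell_j(1+x)=b$.
For $i\in\mathbb Z/m\mathbb Z$, put
\[
\mathcal X_i:=\sum_{a,b\in\mathbb Z/m\mathbb Z}c_m(\alpha_1;a,b)\,c_m(\alpha_2;a,b-i).
\]
In~\cite{GT}, this number is written $\mathcal X^{(m)}_{0,0,i}(\alpha_1,\alpha_2)$.

\subsection{The construction}

Let $R$ be the ring $\GF(q_1)\times\GF(q_2)$, with zero $0=(0,0)$, identity $1=(1,1)$, and group of units $R^*$.
We write $z_1$ and $z_2$ for the coordinates of $z\in R$.
The nonzero elements of $R$ are partitioned into the sets
\begin{gather*}
\mathsf C_1:=\GF(q_1)^*\times\{0\},\qquad \mathsf C_2:=\{0\}\times\GF(q_2)^*,\\
\mathsf D_i:=\{z\in R^* \;:\; \ell_1(z_1)-\ell_2(z_2)=i\}\qquad(i\in\mathbb Z/m\mathbb Z).
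\end{gather*}
Set $H:=\mathsf D_0$.
Since $\ell_j$ is a homomorphism with fibres of size $n_j$, we have the following two facts.
\begin{itemize}
\item[(H1)] $H$ is a subgroup of $R^*$, and its cosets are the sets $\mathsf D_i$.
\item[(H2)] Exactly $n_1$ elements of $H$ have a given nonzero second coordinate, and exactly $n_2$ have a given nonzero first coordinate.
\end{itemize}

\begin{definition}[{\cite[Definition 3.4]{GT}}]
The digraph $\Gamma=\Gamma_m(\alpha_1,\alpha_2)$ has vertex set $R$, with an arc from $w$ to $z$ whenever $z-w\in\mathsf C_1\cup H$.
\end{definition}

\begin{lemma}[{cf.~\cite[Lemma 3.5]{GT}}]
\label{lem:sign}
The following are equivalent: $\Gamma$ is undirected; $-1\in H$; $q_1n_1\equiv q_2n_2\pmod 2$.
\end{lemma}
\begin{proof}
We have $-\mathsf C_1=\mathsf C_1$, and $-H$ is the coset of $H$ containing $-1$.
So $\Gamma$ is undirected precisely when $-1\in H$, that is, when $\ell_1(-1)=\ell_2(-1)$.
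In $\GF(q_j)$, the element $-1$ equals $1$ if $q_j$ is even and $\alpha_j^{mn_j/2}$ if $q_j$ is odd.
Hence $\ell_j(-1)$ is $0$ if $q_jn_j$ is even and $m/2$ otherwise.
\end{proof}

\section{Counting common neighbours}
\label{sec:proof}

\subsection{Sums of two units}

For $z\in R$, let $N(z)$ be the number of $h\in H$ such that $z-h\in H$.

\begin{lemma}
\label{lem:sums}
Suppose that $-1\in H$. Then
\[
N(z)=\begin{cases}
(n_1-1)n_2 & \text{if $z\in\mathsf C_1$;}\\
n_1(n_2-1) & \text{if $z\in\mathsf C_2$;}\\
\mathcal X_i & \text{if $z\in\mathsf D_i$.}
\end{cases}
\]
\end{lemma}
\begin{proof}
Write $z-h=ht$.
As $H$ is a group, $N(z)$ is the number of pairs $(t,h)\in H\times H$ with
\begin{equation}
\label{eqn:key}
h(1+t)=z.
\end{equation}

If $z\in\mathsf C_1$, then \eqref{eqn:key} says that $t_2=-1$, $t_1\ne-1$, and $h_1=z_1/(1+t_1)$.
By (H2), there are $n_1-1$ choices for $t$, since only the element $(-1,-1)$ of $H$ is excluded, and then $n_2$ choices for $h$.
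For $z\in\mathsf C_2$, exchange the two coordinates.

If $z\in\mathsf D_i$, then \eqref{eqn:key} says that $1+t$ is a unit and $h=z/(1+t)$.
By (H1), this $h$ lies in $H$ precisely when $1+t\in\mathsf D_i$.
So we are counting the elements $t\in H$ with $1+t\in\mathsf D_i$, namely those $t$ for which
\[
\ell_1(t_1)=a,\quad \ell_1(1+t_1)=b,\qquad \ell_2(t_2)=a,\quad \ell_2(1+t_2)=b-i
\]
for some $a$ and $b$.
Each pair $(a,b)$ contributes $c_m(\alpha_1;a,b)\,c_m(\alpha_2;a,b-i)$, and the total is $\mathcal X_i$.
\end{proof}

\subsection{The criterion}

We can now prove the theorem of Greaves and Tan.

\begin{theorem}[{\cite[Theorem 3.9]{GT}}]
\label{thm:main}
The digraph $\Gamma=\Gamma_m(\alpha_1,\alpha_2)$ is a Neumaier graph if and only if $q_1n_1\equiv q_2n_2\pmod 2$ and
\begin{equation}
\label{eqn:criterion}
\mathcal X_0=q_1+n_1n_2-2n_1-n_2.
\end{equation}
In that case, its parameters are
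\[
\bigl(q_1q_2,\ (q_1-1)(n_2+1),\ q_1-2+(n_1-1)n_2;\ n_1,\ q_1\bigr),
\]
and any two distinct nonadjacent vertices have either $n_1(n_2+1)$ or $2n_1+\mathcal X_i$ common neighbours, for some $i\in\{1,\dots,m-1\}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sign}, the congruence is necessary, and we may assume that $\Gamma$ is undirected and $-1\in H$.

Call the sets $\GF(q_1)\times\{y\}$ \textbf{rows}.
Each row is a clique, and vertices in different rows are adjacent precisely when their difference lies in $H$.
By (H2), each vertex has $n_1$ neighbours in every row other than its own.
Thus the rows are $n_1$-regular cliques on $q_1$ vertices, and every vertex has degree $q_1-1+(q_2-1)n_1=(q_1-1)(n_2+1)$.
Since $n_1<q_1$, the graph is not complete.

Translations are automorphisms of $\Gamma$, so it remains to count the common neighbours of $0$ and a vertex $z\ne0$.
Those that share a row with neither $0$ nor $z$ are exactly the $h\in H$ with $z-h\in H$, and there are $N(z)$ of them.
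If $0$ and $z$ lie in the same row, then that row supplies $q_1-2$ more.
Otherwise, each of $0$ and $z$ has $n_1$ neighbours in the row of the other, and all of these, apart from $0$ and $z$ themselves, are common neighbours.
This gives $2n_1-2$ more if $0$ and $z$ are adjacent, and $2n_1$ more if they are not.
By Lemma~\ref{lem:sums}, the totals are as follows.
\[
\begin{array}{l|c|l}
\text{position of $z$} & \text{adjacent to $0$} & \text{common neighbours of $0$ and $z$}\\
\hline
\mathsf C_1 & \text{yes} & q_1-2+(n_1-1)n_2\\
\mathsf D_0 & \text{yes} & 2n_1-2+\mathcal X_0\\
\mathsf C_2 & \text{no} & 2n_1+n_1(n_2-1)=n_1(n_2+1)\\
\mathsf D_i\ (i\ne0) & \text{no} & 2n_1+\mathcal X_i
\end{array}
\]
Both $\mathsf C_1$ and $\mathsf D_0$ are nonempty, so $\Gamma$ is edge-regular if and only if the first two totals agree, which is \eqref{eqn:criterion}.
The last two totals give the assertion about nonadjacent vertices.
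\end{proof}

\begin{remark}
The choice of clique is that of~\cite{GT}, and our count for $z\in\mathsf D_i$ is essentially the one that ends the proof of \cite[Lemma 3.7]{GT}.
The saving lies in the other steps.
The regularity of the rows takes the place of the products that involve $\mathsf C_1$.
For $z\in\mathsf C_1\cup\mathsf C_2$, equation \eqref{eqn:key} takes the place of the summation formulas for cyclotomic numbers and their parity cases.
Parity enters only in deciding whether $-1\in H$.
\end{remark}

\section{Coherent rank and strong regularity}
\label{sec:further}

Let $A$ be the adjacency matrix of $\Gamma$, let $I$ be the identity matrix, and let $J$ be the all-ones matrix.
The \textbf{coherent rank} of $\Gamma$ is the dimension of the smallest complex matrix algebra that contains $I$, $J$, and $A$ and is closed under transposition and entrywise products.
Greaves and Tan use their multiplication table to bound this rank, and to determine it in certain cases with $m=3$ or $m=4$.
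We do not revisit those cases, but the general bound also needs no table.

\begin{proposition}[{\cite[Corollary 3.8]{GT}}]
The coherent rank of $\Gamma$ is at most $m+3$.
\end{proposition}
\begin{proof}
By (H1) and (H2), the orbits of $H$ acting on $R$ by multiplication are $\{0\}$, $\mathsf C_1$, $\mathsf C_2$, and the $m$ sets $\mathsf D_i$.
Hence the maps $z\mapsto hz+w$, with $h\in H$ and $w\in R$, form a group of automorphisms of $\Gamma$ with $m+3$ orbits on $R\times R$.
The matrices that commute with this group are those that are constant on these orbits.
They form an algebra of dimension $m+3$ with all the required properties.
\end{proof}

Finally, \cite[Question 3.15]{GT} asks whether $\Gamma$ can be strongly regular when $q_1$ and $q_2$ are coprime.
For $m\leqslant4$, this is ruled out in \cite[Section 4]{GT}.
Combining (H2) with Schur's device of taking $p$th powers modulo $p$ (see \cite[Section 23]{Wielandt}) rules it out for all $m$.

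\begin{proposition}
If $\gcd(q_1,q_2)=1$, then $\Gamma$ is not strongly regular.
\end{proposition}
\begin{proof}
Let $p$ be the characteristic of $\GF(q_1)$.
Then $p$ is invertible in $\GF(q_2)$, and $p$ does not divide $n_1$.
For $u\in R$, let $T_u$ be the permutation matrix whose $(w,z)$-entry is $1$ when $z=w+u$.
These matrices commute, and $A$ is the sum of the $T_u$ with $u\in\mathsf C_1\cup H$.
Therefore
\[
A^p\equiv\sum_{u\in\mathsf C_1\cup H}T_u^{\,p}=\sum_{u\in\mathsf C_1\cup H}T_{(0,pu_2)}\pmod p.
\]
By (H2), the $(0,z)$-entry of $A^p$ is congruent modulo $p$ to $n_1$ for $z\in\mathsf C_2$, and to $0$ for $z\in\mathsf D_1$.
These two entries thus differ, although neither kind of vertex is adjacent to $0$.
In a strongly regular graph, every power of $A$ is a linear combination of $I$, $J$, and $A$, so they would be equal.
\end{proof}

\end{document}
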